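\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hc}{H^{\mathrm{can}}}

\begin{document}

\title[Global attractor for particle systems]{The global attractor property for complex balanced particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particles of finitely many species which walk independently on the $d$-dimensional discrete torus of side $N$ and react on site with mass action rates. The reaction network is complex balanced, so the process has a positive Poisson equilibrium. It may also have many boundary equilibria, in which some species are extinct. We assume that all species jump at the same rate or, more generally, that the matrix of jump rates preserves the stoichiometric subspace. Starting from an i.i.d.\ configuration with full support and finite variance, we prove that the local distribution tends to the positive equilibrium when the time and $N$ go to infinity in any manner. This is the particle version of Horn's global attractor conjecture. It holds in every dimension, for every complex balanced network and however slow the diffusion is.
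\end{abstract}

\maketitle

\section{Introduction}

Reaction--diffusion processes are the standard stochastic model of a chemical system which is not well stirred (see \cite{Chen}). A configuration gives the number of particles of each species at each site of a lattice. Particles perform independent random walks, and those sharing a site react at rates given by the law of mass action. If the network of reactions is \emph{complex balanced}, a product of Poisson distributions with strictly positive means is invariant \cite{ACK}. This class includes all networks with detailed balance and all weakly reversible networks of deficiency zero.

Two features make the long time behavior hard to analyze. First, the process is in general not attractive. Second, a species which is needed for its own production cannot reappear once it is lost. There may therefore be further invariant product measures, called \emph{boundary equilibria}, with the same densities of all the conserved quantities. For example, for the network $A+2B\rightleftharpoons 3B$ a Poisson field of $A$ particles is invariant at any density. An isolated $B$ particle added to it does not multiply, so there is no linear instability to exploit.

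For the ordinary differential equations of mass action kinetics, the claim that boundary equilibria attract no positive solution is the \emph{global attractor conjecture} \cite{HJ,Horn}. It was proved for networks with one linkage class in \cite{And} and for three species in \cite{CNP}, and a general proof was announced in \cite{Cra}. For reaction--diffusion equations in a bounded domain, the entropy method gives convergence when there are no boundary equilibria, and in some examples where there are \cite{DFT,FT}. For infinite particle systems, reversible models with one species were treated in \cite{DDL,Mou}. Those models are attractive.

For a general network the question is the following. Start the process on the torus of side $N$ from an i.i.d.\ configuration in which all species are present. Let $\mu$ be the positive Poisson equilibrium with the same conserved densities. Is it true that
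\begin{equation}\label{eq:question}
\lim_{t\to\infty}\limsup_{N\to\infty}\bigl|\bbE\,h(\eta_t)-\mu(h)\bigr|=0
\end{equation}
for every bounded local function $h$? Positive recurrence on each torus gives no uniformity in $N$. The decrease of entropy does not decide the matter either, because boundary equilibria produce no entropy. Nor can one appeal to the differential equations, which the mean densities do not solve at a fixed jump rate. To our knowledge \eqref{eq:question} was open for systems of several species with boundary equilibria, even with detailed balance and equal jump rates.

\smallskip
We prove \eqref{eq:question} for every complex balanced network and in every dimension, provided that the jump rates are compatible with the conservation laws. Equal jump rates are always compatible, and so are arbitrary rates if there is no conservation law. The boundary equilibria are never examined. We use instead that a large random configuration contains, somewhere, a large box which is already in equilibrium, and we show that this box invades any surroundings which the dynamics may have produced.

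Relaxation through rare droplets is familiar from bootstrap percolation and the stochastic Ising model \cite{vE,Sch}, where droplets are shown to grow by monotonicity. Here growth comes from a separation of time scales. Relative entropy travels diffusively, so a box of side $L$ stays near equilibrium for times much smaller than $L^2$. An interface between the equilibrium and anything else produces entropy, and it would exhaust the available supply in a much shorter time. The first fact is in the spirit of the local entropy estimates of \cite{HS,Fri,LM}. The second is a quantitative form of the one block estimate of \cite{GPV}.

\smallskip
The paper is organized as follows. Section \ref{sec:result} contains the definitions and the main theorem. In Section \ref{sec:scale} we prove a static statement which passes from a small equilibrium region to a larger one. The dynamical estimates needed to apply it are derived in Section \ref{sec:pers}, and the theorem is proved in Section \ref{sec:main}. The estimate on the cost of an interface is postponed to Section \ref{sec:iso}.

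\section{Notation and Result}\label{sec:result}

\subsection{The reaction network}
Fix the number $n$ of species and let $\bbN=\{0,1,\dots\}$. A network is a finite set of reactions $a\to b$, where $a\ne b$ belong to $\bbN^n$, with rate constants $k_{ab}>0$. The vectors $a,b$ are called complexes. The stoichiometric subspace $S\subset\bbR^n$ is spanned by the vectors $b-a$. The elements of $S^\perp$ are the conservation laws, and $\Pi$ denotes the orthogonal projection onto $S^\perp$. We write $|\cdot|$ for the $\ell^1$ norm of a vector and for the cardinality of a set, and $c^a=\prod_ic_i^{a_i}$.

A point $c\in(0,\infty)^n$ is complex balanced if
\begin{equation}\label{eq:cb}
\sum_{b:\,a\to b}k_{ab}\,c^a=\sum_{b:\,b\to a}k_{ba}\,c^b\qquad\text{for every complex }a .
\end{equation}
The network is complex balanced if such a point exists. In that case, for each $c^0\in(0,\infty)^n$, the set $c^0+S$ contains exactly one complex balanced point \cite{HJ}.

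\subsection{The probability space}
Let $\bbT_N=(\bbZ/N\bbZ)^d$, with $N\ge3$. A configuration $\eta$ assigns to each $x\in\bbT_N$ a vector $\eta(x)\in\bbN^n$. For $c\in[0,\infty)^n$, let $\pi_c$ be the law of $n$ independent Poisson variables with means $c_1,\dots,c_n$.

The initial measure is $\nu=\rho^{\otimes\bbT_N}$, where $\rho$ is a law on $\bbN^n$ with mean $c^0\in(0,\infty)^n$. We denote by $c^*$ the complex balanced point in $c^0+S$, and we set $\pi=\pi_{c^*}$ and $\mu=\pi^{\otimes\bbT_N}$.

The marginal of a measure $\lambda$ on $\Lambda\subset\bbT_N$ is $\lambda_\Lambda$, and $\|\lambda-\lambda'\|=\sup_{|h|\le1}|\lambda(h)-\lambda'(h)|$. We write $\Lambda_j$ for the ball of radius $j$ around the origin in the $\ell^\infty$ distance of the torus. Thus $\Lambda_j=\bbT_N$ when $2j+1\ge N$.

\subsection{The Markov process}
Fix jump rates $D_1,\dots,D_n>0$. Let $e_{ix}$ be the configuration made of one particle of species $i$ at $x$. For $u,a\in\bbN^n$ put $(u)_a=\prod_iu_i(u_i-1)\cdots(u_i-a_i+1)$. The generator is
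\begin{align*}
\cL h(\eta)={}&\sum_x\sum_{a\to b}k_{ab}\,(\eta(x))_a\,\bigl[h(\eta+(b-a)\one_{\{x\}})-h(\eta)\bigr]\\
&+\sum_iD_i\sum_x\sum_{y\sim x}\eta_i(x)\bigl[h(\eta-e_{ix}+e_{iy})-h(\eta)\bigr].
\end{align*}
The identity $\pi(u)(u)_a=(c^*)^a\pi(u-a)$ and \eqref{eq:cb} show that the reactions at one site preserve $\mu$. So do the jumps across one edge. The process is itself a complex balanced network, whose species are the pairs $(i,x)$. Hence it does not explode and $\mu$ is invariant \cite{ACK,ACKK}. We denote its semigroup by $P_t$.

We say that the jump rates are \emph{compatible} with the network if
\begin{equation}\label{eq:compat}
\mathrm{diag}(D_1,\dots,D_n)\,S\subset S .
\end{equation}
Equivalently, $S^\perp$ has an orthonormal basis of eigenvectors of this diagonal matrix.

\subsection{Main Result}

\begin{Theorem}\label{main}
Let $d\ge1$ and consider a complex balanced network with compatible jump rates. Assume that $\rho$ has a finite second moment and that $\rho(u)>0$ for all $u\in\bbN^n$. Then, for every $w\in\bbN$,
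\[
\lim_{\min(t,N)\to\infty}\bigl\|(\nu P_t)_{\Lambda_w}-\mu_{\Lambda_w}\bigr\|=0 ,
\]
and $\bbE_\nu\,\eta_t(0)\to c^*$ in the same limit. If $\rho=\pi_{c^0}$, the distance above is at most $C_w(\log\min(t,N))^{-1/(80d^2)}$ for $t,N\ge3$, with $C_w$ independent of $t$ and $N$.
\end{Theorem}

\begin{remark}
We work on tori so as not to depend on a construction of the process on $\bbZ^d$, which is delicate for reactions of high order. Since the result is uniform in $N$, any process on $\bbZ^d$ whose laws at fixed times are local limits of those on tori converges to $\pi^{\otimes\bbZ^d}$.
\end{remark}

\begin{remark}
Condition \eqref{eq:compat} holds if $D_1=\dots=D_n$, and it holds for all rates if $S=\bbR^n$. It is used only in Lemma \ref{lem:apriori}(ii). We leave open the case of jump rates which violate it.
\end{remark}

\begin{remark}
The proof relies on spatial fluctuations. It uses no case of the conjecture for the differential equations, and it does not prove that conjecture. The logarithmic rate reflects the rarity of large droplets, and we do not expect it to be sharp.
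\end{remark}

From now on $C$ denotes a finite positive constant which may depend on $d$, the network, the jump rates and $\rho$, and whose value may vary. It never depends on $N$, on time or on the sizes of the boxes.

\section{From one scale to the next}\label{sec:scale}

For a probability measure $\lambda$ and $\Lambda\subset\bbT_N$, let $f_\Lambda=d\lambda_\Lambda/d\mu_\Lambda$ and $H_\Lambda(\lambda)=\mu(f_\Lambda\log f_\Lambda)$. We measure the production of entropy by
\begin{align*}
\cE_\Lambda(\lambda)={}&\sum_{x\in\Lambda}\sum_{a\to b}\mu\Bigl[\one_{\{\eta(x)=a\}}\Bigl(\sqrt{f_\Lambda(\eta^{x,b})}-\sqrt{f_\Lambda(\eta)}\Bigr)^2\Bigr]\\
&+\sum_i\sum_{\substack{x,y\in\Lambda\\x\sim y}}\mu\Bigl[\Bigl(\sqrt{f_\Lambda(\eta+e_{ix})}-\sqrt{f_\Lambda(\eta+e_{iy})}\Bigr)^2\Bigr],
\end{align*}
where $\eta^{x,b}$ is $\eta$ with the value at $x$ replaced by $b$. We abbreviate $H_j=H_{\Lambda_j}$ and $\cE_j=\cE_{\Lambda_j}$. The empirical concentration in a set $Q$ is $c_Q=|Q|^{-1}\sum_{x\in Q}\eta(x)$.

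We use the exponents and scales
\begin{equation}\label{eq:scales}
\alpha=\frac1{20d},\qquad\beta=\frac{\alpha}{4d},\qquad m=m(L)=\lfloor L^{1-\beta}\rfloor,\qquad r=\lfloor L^{2/3}\rfloor .
\end{equation}
The next result concerns a measure which produces little entropy and whose conserved densities are flat. If such a measure is close to $\mu$ on $\Lambda_{2m}$, then it is close to $\mu$ on $\Lambda_{2L}$ once an unlikely event is removed.

\begin{Proposition}\label{prop:step}
For every $K<\infty$ there is $L_*$ with the following property. Let $L\ge L_*$ be an integer, let $N>2L$, and let $\lambda$ satisfy
\begin{enumerate}
\item[(a)] $H_{2m}(\lambda)\le KL^{d-\alpha}$;
\item[(b)] $\cE_{3L}(\lambda)\le KL^d/m^2$;
\item[(c)] $\sum_{x\in\Lambda_{2L}}\lambda\bigl(|\Pi(c_{x+\Lambda_r}-c^*)|^2\bigr)\le KL^d/r$;
\item[(d)] $\sum_{x\in\Lambda_{2L}}\lambda(|\eta(x)|)\le KL^d$.
\end{enumerate}
Then there is an event $G$ such that
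\[
\lambda(G)\ge1-L^{-\alpha/2},\qquad H_{2L}\bigl(\lambda(\cdot\,|\,G)\bigr)\le L^{d-\alpha}.
\]
\end{Proposition}

We first collect the tools for its proof.

\subsection{Preliminary results on blocks}
For probability measures $p,q$ and an event $B$, the entropy inequality gives
\begin{equation}\label{eq:ent}
p(B)\log\frac1{q(B)}\le H(p\,|\,q)+\log2 .
\end{equation}
Since $\mu$ is a product measure, $H_\Lambda$ is superadditive over disjoint sets. The cubes $x+\Lambda_j$, $x\in\Lambda_s$, split into $|\Lambda_j|$ families of disjoint cubes when $2(s+j)<N$. In that case
\begin{equation}\label{eq:superH}
\sum_{x\in\Lambda_s}H_{x+\Lambda_j}(\lambda)\le|\Lambda_j|\,H_{s+j}(\lambda).
\end{equation}
The function $(\sqrt u-\sqrt v)^2$ is jointly convex, so each term of $\cE_\Lambda$ increases with $\Lambda$. Hence, for all $s$ and $j$,
\begin{equation}\label{eq:superE}
\sum_{x\in\Lambda_s}\cE_{x+\Lambda_j}(\lambda)\le|\Lambda_j|\,\cE_{s+j}(\lambda).
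\end{equation}

\begin{Lemma}\label{lem:lsi}
Let $\Lambda$ be a disjoint union of rectangles $Q$ with sides at most $\ell$. Put $\mathbf c=(c_Q)_Q$ and
\[
\Hc=\sum_{\mathbf c}\lambda(\mathbf c)\,H\bigl(\lambda_\Lambda(\cdot\,|\,\mathbf c)\,\big|\,\mu_\Lambda(\cdot\,|\,\mathbf c)\bigr).
\]
Then $\Hc\le C\ell^2\cE_\Lambda(\lambda)$.
\end{Lemma}

\begin{proof}
Under $\mu_\Lambda(\cdot\,|\,\mathbf c)$ the particles are placed independently, each uniformly in its rectangle. The simple random walk on such a rectangle satisfies a logarithmic Sobolev inequality with constant $C\ell^2$, and this inequality tensorizes \cite{DS}. Apply it to $\sqrt{f_\Lambda}$ and average over $\mathbf c$. This gives
\[
\Hc\le C\ell^2\sum_i\sum_{\substack{x,y\in\Lambda\\x\sim y}}\mu\Bigl[\eta_i(x)\Bigl(\sqrt{f_\Lambda(\eta-e_{ix}+e_{iy})}-\sqrt{f_\Lambda(\eta)}\Bigr)^2\Bigr].
\]
We conclude with the Poisson identity
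\begin{equation}\label{eq:mecke}
\mu[\eta_i(x)\,g(\eta)]=c_i^*\,\mu[g(\eta+e_{ix})].
\end{equation}
\end{proof}

Let $\cA\subset\bbN^n$ be the finite set formed by $0$, the unit vectors $e_1,\dots,e_n$ and the complexes. Let $F_Q(a)$ be the fraction of sites $x\in Q$ with $\eta(x)=a$. We measure the distance of a block from equilibrium by
\[
\zeta_Q=\max_{a\in\cA}|F_Q(a)-\pi(a)|\in[0,1].
\]
Since $\pi_c(0)=e^{-|c|}$ and $c_i=\pi_c(e_i)/\pi_c(0)$, for each bounded set of vectors $c$ there is $C$ such that, on this set,
\begin{equation}\label{eq:bilip}
C^{-1}|c-c^*|\le\max_{a\in\cA}|\pi_c(a)-\pi(a)|\le C|c-c^*| .
\end{equation}
Put $\Phi(c)=\min(|c-c^*|,|c-c^*|^2)$.

\begin{Lemma}\label{lem:conc}
Let $Q$ have $V$ sites and let $c$ be a possible value of $c_Q$. For $\delta>0$ and $0<\theta\le\pi(0)/2$,
\begin{align}
\mu\Bigl(\max_{a\in\cA}|F_Q(a)-\pi_c(a)|\ge\delta\ \Big|\ c_Q=c\Bigr)&\le Ce^{-V\delta^2/C},\label{eq:conc1}\\
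\mu\bigl(\zeta_Q\le\theta\ \big|\ c_Q=c\bigr)&\le Ce^{CV\theta^2-V\Phi(c)/C}.\label{eq:conc2}
\end{align}
\end{Lemma}

\begin{proof}
The conditional probability of a monotone event $B$ is monotone in the particle numbers, and an integer mean of a Poisson variable is also a median. Therefore $\mu(B\,|\,c_Q=c)\le2^n\pi_c^{\otimes Q}(B)$. Now $F_Q(a)$ is a signed sum of at most $2^n$ decreasing functions of the form $V^{-1}\sum_{x\in Q}\one_{\{\eta(x)\le u\}}$. Hoeffding's inequality for each of them gives \eqref{eq:conc1}.

If $\zeta_Q\le\theta$, a fraction at least $\pi(0)/2$ of the sites is empty. This has conditional probability at most $2^V(1-\pi(0)/2)^{V|c|}$, which proves \eqref{eq:conc2} when $|c|$ exceeds a large constant. For the remaining $c$, let $C_1$ be the constant in \eqref{eq:bilip}. If $|c-c^*|\le2C_1\theta$, the bound is trivial. Otherwise $\zeta_Q\le\theta$ implies the event in \eqref{eq:conc1} with $\delta=|c-c^*|/(2C_1)$.
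\end{proof}

The last tool says that a block is unlikely to lie at an intermediate distance from equilibrium. It is proved in Section \ref{sec:iso}.

\begin{Proposition}\label{prop:iso}
There is $\theta_0>0$ such that, for every cube $Q=x+\Lambda_j$ with $1\le j<N/2$, every $\lambda$ and every $\theta\in(0,\theta_0]$,
\[
\lambda(\theta\le\zeta_Q\le\theta_0)\le\frac C{\theta^4}\Bigl[\frac{j^2\cE_Q(\lambda)+1}{|Q|}+\lambda\bigl(|\Pi(c_Q-c^*)|^2\bigr)\Bigr].
\]
\end{Proposition}

\subsection{Proof of Proposition \ref{prop:step}}
Here the constants may also depend on $K$. Write $\Lambda=\Lambda_{2L}$ and $\zeta(x)=\zeta_{x+\Lambda_r}$, and let $\langle\cdot\rangle$ be the average over $x\in\Lambda$. The side of $\Lambda$ lies between $2L$ and $4L+1$.

\smallskip\noindent\emph{Step 1: few blocks are intermediate.}
Average Proposition \ref{prop:iso} over $x\in\Lambda$. By \eqref{eq:superE}, (b) and (c),
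\[
\bigl\langle\lambda(\theta\le\zeta(x)\le\theta_0)\bigr\rangle\le C\theta^{-4}\Bigl(\frac{r^2}{m^2}+\frac1r\Bigr)\le C\theta^{-4}L^{-3/5}.
\]
Take $\theta=L^{-1/10}$, then $\theta=\theta_0/4$, and use Markov's inequality. With probability at least $1-CL^{-1/10}$ we have
\begin{equation}\label{eq:few}
\bigl\langle\one_{\{L^{-1/10}\le\zeta\le\theta_0\}}\bigr\rangle\le L^{-1/10},\qquad
\bigl\langle\one_{\{\theta_0/4\le\zeta\le\theta_0\}}\bigr\rangle\le L^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: most blocks are near equilibrium.}
Hoeffding's inequality gives $\mu(\zeta(x)>\theta_0/2)\le Ce^{-|\Lambda_r|/C}$. From \eqref{eq:ent}, \eqref{eq:superH} and (a) we obtain
\[
\frac1{|\Lambda_m|}\sum_{x\in\Lambda_m}\lambda\bigl(\zeta(x)>\theta_0/2\bigr)\le C\Bigl(\frac{L^{d-\alpha}}{m^d}+\frac1r\Bigr)\le CL^{-3\alpha/4}.
\]
So, with probability at least $1-CL^{-3\alpha/4}$, the bounds \eqref{eq:few} hold and $\zeta\le\theta_0/2$ on at least half of $\Lambda_m$. Fix such a configuration.

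Let $\psi(x)$ be the function of $\zeta(x)$ which equals $0$ for $\zeta(x)\le\theta_0/2$, equals $1$ for $\zeta(x)\ge3\theta_0/4$, and is linear in between. For neighboring sites, $|\zeta(x)-\zeta(y)|\le1/r$. Thus, for large $L$,
\[
|\psi(x)-\psi(y)|\le\frac Cr\,\one_{\{\theta_0/4\le\zeta(x)\le\theta_0\}} .
\]
The $\ell^1$ Poincar\'e inequality on a cube and \eqref{eq:few} yield
\[
\bigl\langle|\psi-\langle\psi\rangle|\bigr\rangle\le C\,\frac Lr\,L^{-1/2}\le CL^{-1/6}.
\]
As $\psi$ vanishes on half of $\Lambda_m$, it follows that $\langle\psi\rangle\le C(L/m)^dL^{-1/6}\le CL^{-1/10}$. Together with the first bound in \eqref{eq:few}, this gives
\begin{equation}\label{eq:avzeta}
\langle\zeta\rangle\le CL^{-1/10}.
\end{equation}

Partition $\Lambda$ into rectangles $Q$ with sides between $\ell=\lfloor L^{1-\alpha}\rfloor$ and $2\ell$. There are at most $CL^{1/20}$ of them. Each $F_Q(a)$ differs by at most $Cr/\ell$ from the average of $F_{x+\Lambda_r}(a)$ over $x\in Q$. Hence \eqref{eq:avzeta} implies $\zeta_Q\le\theta_1:=C_2L^{-1/20}$ for all $Q$, with a suitable constant $C_2$. Define
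\[
G=\bigl\{\zeta_Q\le\theta_1\text{ and }|c_Q|\le L^{d+1}\text{ for all }Q\bigr\}.
\]
Using also (d), we get $\lambda(G)\ge1-CL^{-3\alpha/4}\ge1-L^{-\alpha/2}\ge1/2$ for large $L$.

\smallskip\noindent\emph{Step 3: the entropy after conditioning.}
For this partition, Lemma \ref{lem:lsi} and (b) give
\[
\Hc\le CL^{d-2\alpha+2\beta}\le CL^{d-3\alpha/2}.
\]
Write $f_\Lambda=g\,\lambda(\mathbf c)/\mu(\mathbf c)$, where $g$ is the conditional density given $\mathbf c$. Since $u\log u\ge-1$, we have $\lambda(\log_+g)\le\Hc+1$. The event $G$ depends only on the sites of $\Lambda$, so
\begin{align}
H_\Lambda\bigl(\lambda(\cdot\,|\,G)\bigr)&=\lambda(\log f_\Lambda\,|\,G)-\log\lambda(G)\notag\\
&\le2\Hc+3+2\,\lambda\Bigl(\one_G\log\frac1{\mu(\mathbf c)}\Bigr).\label{eq:condH}
\end{align}
Introduce the Poisson rate functions
\begin{equation}\label{eq:I}
I_i(z)=z\log(z/c_i^*)-z+c_i^*\ge0 .
\end{equation}
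If $|c|\le L^{d+1}$, then $\sum_iI_i(c_i)\le C\Phi(c)\log L$. By Stirling's formula, on $G$,
\begin{equation}\label{eq:stirling}
\log\frac1{\mu(\mathbf c)}\le C\log L\,\sum_Q\bigl(|Q|\,\Phi(c_Q)+1\bigr).
\end{equation}
The rectangles are independent under $\mu(\cdot\,|\,\mathbf c)$, so $\mu(G\,|\,\mathbf c)$ is bounded by the product of the right hand sides of \eqref{eq:conc2}. Apply \eqref{eq:ent} to the conditional measures and average over $\mathbf c$. We find
\[
\lambda\Bigl(\one_G\sum_Q|Q|\,\Phi(c_Q)\Bigr)\le C\Bigl(\Hc+\sum_Q(|Q|\theta_1^2+1)\Bigr)\le CL^{d-3\alpha/2}.
\]
With \eqref{eq:condH} and \eqref{eq:stirling}, the entropy after conditioning is at most $CL^{d-3\alpha/2}\log L$. This is less than $L^{d-\alpha}$ for large $L$. \qed

\section{Persistence of an equilibrium region}\label{sec:pers}

Reactions can carry a perturbation at linear speed. We now show that relative entropy nevertheless enters a region only diffusively. The estimate needs neither moment bounds nor condition \eqref{eq:compat}.

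\begin{Proposition}\label{prop:local}
Let $\lambda$ have finite entropy with respect to $\mu$. For all $M\ge1$, $s\in\bbN$ and $0\le t\le M^2$,
\[
H_s(\lambda P_t)+\int_0^t\cE_s(\lambda P_u)\,du\le\frac CM\sum_{j\ge0}e^{(s-j)/M}H_j(\lambda).
\]
\end{Proposition}

\begin{proof}
Assume first that $f=d\lambda/d\mu$ is bounded above and bounded away from zero. The same bounds then hold at all times and for all marginals. Since the rates are integrable under $\mu$, all the sums below converge absolutely and may be differentiated term by term.

Write $\lambda_t=\lambda P_t$, $R=\lfloor N/2\rfloor$ and $\Sigma_j=\Lambda_j\setminus\Lambda_{j-1}$, with $\Lambda_{-1}=\emptyset$. All entropies and densities refer to $\lambda_t$. For $y\in\Sigma_j$ define
\[
J(y)=\sum_iD_i\,\lambda_t\Bigl[I_i\bigl(\lambda_t(\eta_i(y)\,|\,\eta_{\Lambda_{j-1}})\bigr)\Bigr]\ge0 ,
\]
with $I_i$ as in \eqref{eq:I}. A law on $\bbN$ with mean $z$ has entropy at least $I_i(z)$ with respect to the Poisson law of mean $c_i^*$. By the chain rule and superadditivity,
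\begin{equation}\label{eq:JH}
\sum_{y\in\Sigma_j}J(y)\le C(H_j-H_{j-1}).
\end{equation}

Fix $j\le R$ and $\Lambda=\Lambda_j$. We have $\frac d{dt}H_j=\lambda_t(\cL\log f_\Lambda)$. The reactions and jumps inside $\Lambda$ preserve $\mu_\Lambda$. By the inequality
\[
u\log(v/u)\le v-u-(\sqrt v-\sqrt u)^2,
\]
they contribute at most $-\kappa\,\cE_j$, for some constant $\kappa>0$.

Consider next the jumps of species $i$ across an edge with endpoints $x\in\Sigma_j$ and $y\in\Sigma_{j+1}$. Put
\[
p=c_i^*\,\frac{f_\Lambda(\eta+e_{ix})}{f_\Lambda(\eta)},\qquad q=\lambda_t(\eta_i(y)\,|\,\eta_\Lambda).
\]
By \eqref{eq:mecke}, for every bounded function $g$ of $\eta_\Lambda$,
\begin{equation}\label{eq:pap}
\lambda_t[\eta_i(x)\,g(\eta-e_{ix})]=\lambda_t[p\,g].
\end{equation}
The contribution of these jumps, in both directions, is therefore
\[
D_i\,\lambda_t\bigl[(q-p)\log(p/c_i^*)\bigr]\le D_i\,\lambda_t\bigl[I_i(q)-I_i(p)\bigr],
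\]
where we used the convexity of $I_i$. By \eqref{eq:pap}, $p$ and $\eta_i(x)$ have the same conditional mean given $\eta_{\Lambda_{j-1}}$. We apply Jensen's inequality to $I_i(p)$ and sum over $i$. The edge then contributes at most $J(y)-J(x)$.

Let $B_j=\sum_{y\in\Sigma_j}\iota(y)J(y)$, where $\iota(y)\le2$ is the number of neighbors of $y$ in $\Lambda_{j-1}$. If $j<R$, each site of $\Sigma_j$ has at most one neighbor in $\Lambda_{j-1}$ and at least one in $\Sigma_{j+1}$. Hence
\begin{equation}\label{eq:shell}
\frac d{dt}H_j\le-\kappa\,\cE_j+B_{j+1}-B_j\quad(j<R),\qquad\frac d{dt}H_R\le-\kappa\,\cE_R .
\end{equation}

Set $\varphi_j=\cosh((R-j)/M)$ for $0\le j\le R$ and $\varphi_{R+1}=0$. Put $\omega_j=\varphi_j-\varphi_{j+1}\ge0$ and
\[
W=\sum_{j=0}^R\omega_jH_j=\sum_{j=0}^R\varphi_j(H_j-H_{j-1}).
\]
Multiply \eqref{eq:shell} by $\omega_j$ and sum. We have $B_0=0$. The coefficient of $B_j$ is $2(\cosh(1/M)-1)\varphi_j$ for $0<j<R$, and that of $B_R$ is $(\cosh(1/M)-1)\varphi_R$. By \eqref{eq:JH},
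\[
\frac{dW}{dt}\le-\kappa\sum_{j=0}^R\omega_j\cE_j+\frac C{M^2}W .
\]
We may assume $s\le R$. By monotonicity in the box, $W\ge\varphi_sH_s$ and $\sum_j\omega_j\cE_j\ge\varphi_s\cE_s$. Gronwall's lemma bounds the left hand side of the claim by $CW(0)/\varphi_s$. Since $\varphi_j/\varphi_s\le2e^{(s-j)/M}$, a summation by parts gives the claim.

For general $f$, apply this to the normalization of $\min(f,k)+1/k$ and let $k\to\infty$. The laws converge in total variation at all times. The initial entropies converge by dominated convergence, and Fatou's lemma handles the left hand side.
\end{proof}

For an integer $L_0\ge1$, define the \emph{seeded} measure
\[
\hat\nu=\pi^{\otimes\Lambda_{L_0}}\otimes\rho^{\otimes(\bbT_N\setminus\Lambda_{L_0})},\qquad\hat\nu_t=\hat\nu P_t .
\]
The constants in the next lemma do not depend on $L_0$.

\begin{Lemma}\label{lem:apriori}
Let $M\ge1$ be an integer and $t\le M^2$.
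\begin{enumerate}
\item[(i)] For every $z\in\bbT_N$,
\[
H_{z+\Lambda_M}(\hat\nu_t)+\sum_{x\in z+\Lambda_M}\hat\nu_t(|\eta(x)|)\le CM^d .
\]
\item[(ii)] For every $j\in\bbN$,
\[
\sum_{x\in\Lambda_M}\hat\nu_t\bigl(|\Pi(c_{x+\Lambda_j}-c^*)|^2\bigr)\le CM^d/|\Lambda_j| .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $\rho$ has a second moment, $H(\rho\,|\,\pi)$ is finite. Thus $H_{z+\Lambda_j}(\hat\nu)\le C(j+1)^d$. Proposition \ref{prop:local}, centered at $z$, bounds the entropy at time $t$. The entropy inequality then bounds the number of particles, because $\pi$ has exponential moments.

(ii) By \eqref{eq:compat} it suffices to estimate the component along a unit vector $v\in S^\perp$ such that $D_iv_i=Dv_i$ for all $i$ and some $D>0$. Put $u_s(x)=v\cdot(\eta_s(x)-c^*)$. Reactions do not change $u$, and $\cL u(x)=D\Delta u(x)$, where $\Delta$ is the discrete Laplacian. Let $g_s=e^{sD\Delta}\one_{\Lambda_j}/|\Lambda_j|$. Then
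\[
X^x_s=\sum_zg_{t-s}(z)\,u_s(x+z),\qquad0\le s\le t,
\]
is a local martingale, and $X_t^x=v\cdot(c_{x+\Lambda_j}(\eta_t)-c^*)$.

The variables $u_0(z)$ are independent and have bounded variance. They are centered, because $c^0-c^*\in S$. So $\bbE(X_0^x)^2\le C\|g_t\|_2^2\le C/|\Lambda_j|$. The predictable quadratic variation of $X^x$ is at most
\[
C\int_0^t\sum_z\sum_{y\sim z}\bigl(g_{t-s}(y)-g_{t-s}(z)\bigr)^2\,|\eta_s(x+z)|\,ds .
\]
Take expectations and sum over $x\in\Lambda_M$. By (i) and the energy identity for the heat equation, the result is at most
\[
CM^d\int_0^\infty\|\nabla g_s\|_2^2\,ds\le CM^d\|g_0\|_2^2=CM^d/|\Lambda_j| .
\]
In particular each $X^x$ is a square integrable martingale, and (ii) follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We first show that the seed grows, and then we compare the seeded measure with $\nu$.

\begin{proof}[Proof of Theorem \ref{main}]
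Take $L_0$ large and $N>4L_0$. Let $L_k=2^kL_0$, and let $k_*$ be the first index with $2L_{k_*}\ge N$. Put
\[
\gamma_k=\prod_{j<k}\bigl(1-L_j^{-\alpha/2}\bigr)^{-1}\le1+CL_0^{-\alpha/2}\le2 .
\]

\smallskip\noindent\emph{Growth of the seed.}
We construct times $0=t_0\le t_1\le\dots\le t_{k_*}$ and probability measures $\lambda_k$ such that
\begin{equation}\label{eq:ind}
t_k\le L_k^2/2,\qquad\lambda_k\le\gamma_k\,\hat\nu_{t_k},\qquad H_{L_k}(\lambda_k)\le L_k^{d-\alpha}.
\end{equation}
We start from $\lambda_0=\hat\nu$, for which $H_{L_0}=0$. Suppose that \eqref{eq:ind} holds for some $k<k_*$, and write $L=L_k$ and $m=m(L)$.

The inequality $\lambda_k\le2\hat\nu_{t_k}$ implies $H_j(\lambda_k)\le2H_j(\hat\nu_{t_k})+C$. By Lemma \ref{lem:apriori}(i), $H_j(\lambda_k)\le C(j+L)^d$ for all $j$. Apply Proposition \ref{prop:local} with $M=m$ and $s=2m$. For every $u\le m^2$ it gives
\begin{equation}\label{eq:persist}
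H_{2m}(\lambda_kP_u)\le CL^{d-\alpha}+\frac Cm\sum_{j>L}e^{-j/m}(j+L)^d\le CL^{d-\alpha}.
\end{equation}
Apply it again with $M=L$ and $s=3L$. We obtain
\[
\int_0^{m^2}\cE_{3L}(\lambda_kP_u)\,du\le CL^d .
\]
Choose $u\in[0,m^2]$ with $\cE_{3L}(\lambda_kP_u)\le CL^d/m^2$, and set $t_{k+1}=t_k+u$. Then $t_{k+1}\le L^2$.

The measure $\lambda=\lambda_kP_u$ satisfies conditions (a) and (b) of Proposition \ref{prop:step}. Since $\lambda\le2\hat\nu_{t_{k+1}}$, Lemma \ref{lem:apriori} with $M=2L$ gives (c) and (d). The constant $K$ does not depend on $k$, $L_0$ or $N$, so the proposition applies if $L_0$ is large. The measure $\lambda_{k+1}=\lambda(\cdot\,|\,G)$ satisfies \eqref{eq:ind}.

\smallskip\noindent\emph{The seeded process at a given time.}
Fix $t$ and put $M_0=\min(t^{1/4},\lfloor N/4\rfloor)$. We claim that there are an integer $M\in[M_0,N/4]$ and a probability measure $\lambda$ with
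\begin{equation}\label{eq:fixedtime}
\|\lambda-\hat\nu_t\|\le CL_0^{-\alpha/2},\qquad H_M(\lambda)\le CL_0^{-\alpha/2}M^d .
\end{equation}
Let $k\le k_*$ be the largest index with $t_k\le t$, and take $\lambda=\lambda_kP_{t-t_k}$. The first bound follows from $\lambda\le\gamma_k\hat\nu_t$.

If $k<k_*$, take $M=m(L_k)$. Then $t-t_k\le M^2$ and $t\le L_k^2$, so $M\ge t^{1/4}$. By \eqref{eq:persist}, $H_M(\lambda)\le CL_k^{-3\alpha/4}M^d$.

If $k=k_*$, then $\Lambda_{L_k}$ is the whole torus and $L_k<N$. The entropy on the torus does not increase in time, so $M=\lfloor N/4\rfloor$ works. This proves the claim.

Let $h$ depend on the sites of $\Lambda_w$, with $|h|\le1$, and assume $M_0\ge2w$. Denote by $\tau_x$ the translation by $x$. Pinsker's inequality, \eqref{eq:superH} and \eqref{eq:fixedtime} give
\begin{equation}\label{eq:averaged}
\Bigl|\frac1{|\Lambda_{M-w}|}\sum_{x\in\Lambda_{M-w}}\hat\nu_t(\tau_xh)-\mu(h)\Bigr|\le C_wL_0^{-\alpha/4}.
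\end{equation}

\smallskip\noindent\emph{Removal of the seed.}
Since $\rho$ has full support, $g=d\hat\nu/d\nu$ exists. It depends only on the sites of $\Lambda_{L_0}$. Both $\nu$ and the dynamics are translation invariant. Hence the average in \eqref{eq:averaged} equals $\nu(\bar g\,P_th)$, where
\[
\bar g=\frac1{|\Lambda_{M-w}|}\sum_{x\in\Lambda_{M-w}}\tau_{-x}g .
\]
Taking the supremum over $h$, we get
\begin{equation}\label{eq:final}
\bigl\|(\nu P_t)_{\Lambda_w}-\mu_{\Lambda_w}\bigr\|\le C_wL_0^{-\alpha/4}+\nu(|\bar g-1|).
\end{equation}
Under $\nu$ the translates of $g$ form a finitely dependent field with mean one. As $2(M+L_0)<N$, the law of $\bar g$ is the same as on $\bbZ^d$. By the law of large numbers in $L^1$, the last term in \eqref{eq:final} tends to zero as $M_0\to\infty$ with $L_0$ fixed. Letting then $L_0\to\infty$ proves the first assertion.

By translation invariance, superadditivity and the decrease of entropy on the torus, $H_{\{0\}}(\nu P_t)\le H(\rho\,|\,\pi)$. Thus $\eta_t(0)$ is uniformly integrable, and its mean converges to $c^*$.

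Finally, if $\rho=\pi_{c^0}$ then $\nu(g^2)\le e^{CL_0^d}$, so that $\nu(|\bar g-1|)\le e^{CL_0^d}M_0^{-d/2}$. The choice $L_0=\lfloor(\varepsilon\log M_0)^{1/d}\rfloor$, with $\varepsilon$ small, gives the stated rate.
\end{proof}

\section{Isolation of the equilibrium on a block}\label{sec:iso}

It remains to prove Proposition \ref{prop:iso}. We first show that a block which produces little entropy nearly balances each reaction. We then use that, near $c^*$, these relations and the conservation laws determine the concentration.

\begin{Lemma}\label{lem:reaction}
Let $Q$ have $V$ sites, let $a\to b$ be a reaction, and put
\[
U=\frac{F_Q(a)}{\pi(a)}-\frac{F_Q(b)}{\pi(b)} .
\]
Then $\lambda(|U|\ge\delta)\le C\delta^{-4}(\cE_Q(\lambda)+1)/V$ for every $\lambda$ and every $\delta>0$.
\end{Lemma}

\begin{proof}
Choose $x$ uniformly in $Q$ and sample the other sites of $Q$ from $\mu$. Let $\xi$ and $\xi'$ be the configurations obtained by putting $a$ and $b$, respectively, at $x$. With $f=f_Q$, for every bounded function $g$,
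\[
\bbE[(gf)(\xi)]=\frac{\lambda(gF_Q(a))}{\pi(a)},\qquad\bbE[(gf)(\xi')]=\frac{\lambda(gF_Q(b))}{\pi(b)} .
\]
Moreover $\bbE\bigl[(\sqrt{f(\xi)}-\sqrt{f(\xi')})^2\bigr]\le C\cE_Q(\lambda)/V$.

Let $\chi=(U-\delta/2)_+$. Then $\chi\le C$ and $|\chi(\xi)-\chi(\xi')|\le C/V$. Denote by $A$ and $A'$ the $L^2$ norms of $(\chi\sqrt f)(\xi)$ and $(\chi\sqrt f)(\xi')$. The triangle inequality and the identities above give
\[
|A-A'|\le C\sqrt{\cE_Q(\lambda)/V}+C/V,\qquad A+A'\le C\sqrt{\lambda(\chi^2)} .
\]
On the other hand, $A^2-A'^2=\lambda(\chi^2U)\ge\frac\delta2\lambda(\chi^2)$. It follows that
\[
\lambda(\chi^2)\le C\delta^{-2}(\cE_Q(\lambda)+1)/V .
\]
Markov's inequality bounds $\lambda(U\ge\delta)$. The same argument with $a$ and $b$ exchanged bounds $\lambda(U\le-\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Let $\delta=\theta/C_3$, where $C_3\ge1$ will be chosen large, and write $c=c_Q$. Consider the three conditions
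\begin{enumerate}
\item[(1)] $|F_Q(a)-\pi_c(a)|<\delta$ for all $a\in\cA$;
\item[(2)] $|F_Q(a)/\pi(a)-F_Q(b)/\pi(b)|<\delta$ for all reactions $a\to b$;
\item[(3)] $|\Pi(c-c^*)|<\delta$.
\end{enumerate}
Apply \eqref{eq:ent} conditionally on $c$, and use \eqref{eq:conc1} and Lemma \ref{lem:lsi}. This shows that (1) fails with probability at most $C\delta^{-2}(j^2\cE_Q(\lambda)+1)/|Q|$. Lemma \ref{lem:reaction} controls the failure of (2), and Chebyshev's inequality that of (3). It therefore suffices to show that (1)--(3) and $\zeta_Q\le\theta_0$ imply $\zeta_Q<\theta$.

By (1), $|\pi_c(a)-\pi(a)|\le2\theta_0$ for $a\in\cA$. If $\theta_0\le\pi(0)/4$, the case $a=0$ confines $c$ to a bounded set, so \eqref{eq:bilip} applies. We fix $\theta_0$ so small that $c_i^*/2\le c_i\le2c_i^*$ for all $i$.

Put $z_i=\log(c_i/c_i^*)$. Then
\[
\frac{\pi_c(a)}{\pi(a)}=e^{|c^*|-|c|}\,e^{a\cdot z}.
\]
Conditions (1) and (2) thus give $|(b-a)\cdot z|\le C\delta$ for every reaction. The vectors $b-a$ span $S$, so $|z-\Pi z|\le C\delta$. Using (3) and $|z|\le C|c-c^*|$, we obtain
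\begin{align*}
C^{-1}|c-c^*|^2\le z\cdot(c-c^*)&=(z-\Pi z)\cdot(c-c^*)+z\cdot\Pi(c-c^*)\\
&\le C\delta\,|c-c^*| .
\end{align*}
Hence $|c-c^*|\le C\delta$. By (1) and \eqref{eq:bilip}, $\zeta_Q\le C\delta$. This last constant does not depend on $C_3$, so $\zeta_Q<\theta$ once $C_3$ is large enough.
\end{proof}

\end{document}
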